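\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\hn}{\mathcal{H}^{d-1}}
\newcommand{\Ms}{\mathbb{M}^{d\times d}_{sym}}
\newcommand{\uxz}{u^\xi_z}
\newcommand{\xz}{^\xi_z}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A sharp characterization of $G(S)BD$]{A sharp characterization of Generalized\\ Functions of Bounded Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a set of slicing directions characterizes the space $GBD$ if and only if it lies on no quadric cone. We also prove that a $GBD$ function agrees with a $BD$ function outside a set of small volume, so that it has an approximate gradient almost everywhere.
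\end{abstract}
\maketitle

\section{Introduction}

The space $GBD$ of \emph{Generalized functions of Bounded Deformation} and its subspace $GSBD$ are due to Dal Maso~\cite{DM}. They are the energy spaces for variational models of fracture in linearized elasticity~\cite{FM}. In these models the cost of a crack stays bounded when its opening grows. Hence a displacement $u\colon\Omega\subset\R^d\to\R^d$ of finite energy need not be integrable, and it has to be described through its slices $\uxz(s):=\xi\cdot u(z+s\xi)$, where $\xi\in\Sd$ and $z\in\xi^\perp$. If $\hn$-almost all the slices in the direction $\xi$ have locally bounded variation, one sets
\begin{equation}\label{eq:mu}
\hmu^\xi_u(B):=\int_{\xi^\perp}\Big(|D\uxz|(B\xz\setminus J_{\uxz})+\sum_{s\in B\xz\cap J_{\uxz}}|[\uxz](s)|\wedge1\Big)\,d\hn(z)
\end{equation}
for $B\subset\Omega$ Borel, with $B\xz:=\{s:z+s\xi\in B\}$. Then $u\in GBD(\Omega)$ means that one bounded measure dominates $\hmu^\xi_u$ for all $\xi\in\Sd$.

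Which directions does one really need to test? In the space $BD$ this is a matter of linear algebra. The slices in the direction $\xi$ control the component $Eu\,\xi\cdot\xi$ of the distribution $Eu=(Du+Du^T)/2$, see~\cite{ACDM}. So one may use any set $V\subset\Sd$ such that
\begin{equation}\label{eq:span}
\operatorname{span}\{\xi\otimes\xi:\xi\in V\}=\Ms ,
\end{equation}
that is, such that no nonzero quadratic form vanishes on $V$. We call these sets \emph{determining}. In $GBD$ there is no distribution to which this argument could be applied. Dense sets of directions were treated in~\cite{DM}. Chambolle and Crismale~\cite{CC} then proved that it is enough to have $\hmu^\xi_u(\Omega)<+\infty$ for the directions of the vectors $e_i$ and $e_i+e_j$ (or $e_i-e_j$), $i<j$, where $(e_i)_{i=1}^d$ is a basis. Dal Maso and Donati~\cite{DMD} obtained the corresponding result for $GSBD$. In the plane this covers all triples of distinct directions. For $d\ge3$, however, such configurations contain three coplanar vectors. They form a null set among the families of $d(d+1)/2$ directions, while almost every such family is determining. The six axes of a regular icosahedron, for instance, are determining, and no three of them are coplanar.

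We show that \emph{every} determining set characterizes $GBD$, and that no other set does (Theorem~\ref{thm:main} and Corollary~\ref{cor:char}). The result comes with the local estimate
\[
\hmu^\eta_u\le 2K_V\sum_{\xi\in V}\hmu^\xi_u\qquad\text{for all }\eta\in\Sd ,
\]
where $K_V$ is the best constant for linear maps $u$. The factor $2$ cannot be lowered in general. The spaces $GSBD$ and $GSBD^p$ are characterized by the same sets (Proposition~\ref{prop:special}).

We also obtain a stronger kind of approximation. The functions constructed in~\cite[Theorem~1]{CC} converge to $u$ in measure. Ours have locally bounded deformation and are \emph{equal} to $u$, at distance $\e$ from the boundary, outside a set of bounded perimeter and of volume $O(\e)$. It follows that every $GBD$ function has an approximate gradient a.e.\ (Corollary~\ref{cor:diff}). This answers a question stated as open in the introduction of~\cite{DMD}. The answer was known in $GSBD^2$ for $d=2$ by Friedrich~\cite{Fri}, and in $GSBD^p$, $p>1$, by Cagnetti, Chambolle and Scardia~\cite{CCS}. Our approximation is an interior counterpart, in $GBD$, of the one in~\cite{CCS}.

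The proof in~\cite{CC} samples $u$ on a lattice and uses the rigidity of a finite framework of bars parallel to the given directions. For generic directions in dimension $d\ge3$, no finite framework controls even one further direction (Proposition~\ref{prop:nogo}), so the measurability of $u$ has to enter the rigidity estimate itself. We proceed as follows. The differences \emph{of order $d$} of $u$, in arbitrary directions, are finite combinations of the increments which we control (Appendix~\ref{sec:korn}). This is a finite difference version of the reason why certain overdetermined systems have only polynomial solutions~\cite{Smith}. An inequality of Whitney type~\cite{Whi} for the distance $\int|f-g|\wedge1$ then shows that $u$ is close to a polynomial (Appendix~\ref{sec:whitney}; see~\cite{DP} and its references for such inequalities in $L^p$, $0<p\le\infty$). On polynomials we may use~\eqref{eq:span}. The outcome is a Korn--Poincar\'e inequality like those of~\cite{CCF} and~\cite[Theorem~2.3]{CCcomp}, which involves only the directions in $V$ and does not presuppose that $u\in GBD$. Finally, we glue the rigid motions that it provides by a partition of unity, in the spirit of~\cite{CCI}, down to the scale at which the measures~\eqref{eq:mu} concentrate.

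\section{Main results}

Throughout, $\Omega\subset\R^d$ is a nonempty bounded open set, $d\ge2$, and $\Omega_\e:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\e\}$. We write $L^0$ for the space of measurable functions, $e(v)$ for the symmetric gradient, and $tD$ for the ball concentric with $D$ whose radius is $t$ times as large. A \emph{rigid motion} is an affine map with skew-symmetric gradient. We set
\[
\theta(b):=|b|\wedge1,\qquad T_hf:=f(\cdot+h),\qquad \Delta_hf:=T_hf-f .
\]
The function $\theta$, defined on scalars and on vectors, is subadditive and satisfies
\[
(|t|\wedge1)\,\theta(b)\le\theta(tb)\le(|t|\vee1)\,\theta(b)\qquad\text{for }t\in\R .
\]
For $u\in L^0(\Omega;\R^d)$ and $\xi\in\Sd$ we let $\Lambda^\xi_u:=\hmu^\xi_u(\Omega)$ if $\uxz\in BV_\loc(\Omega\xz)$ for a.e.\ $z\in\xi^\perp$, and $\Lambda^\xi_u:=+\infty$ otherwise. For a finite set $V\subset\Sd$ we let $\Lambda^V_u:=\sum_{\xi\in V}\Lambda^\xi_u$. If $V$ is also determining, $K_V$ is the least constant such that
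\begin{equation}\label{eq:KV}
\|A\|:=\max_{\eta\in\Sd}|A\eta\cdot\eta|\le K_V\sum_{\xi\in V}|A\xi\cdot\xi|\qquad\text{for all }A\in\Ms .
\end{equation}
The letter $C$ denotes constants which depend only on $d$ and $V$.

Recall that $GSBD(\Omega)$ consists of the $u\in GBD(\Omega)$ with $\uxz\in SBV_\loc(\Omega\xz)$ for all $\xi$ and a.e.\ $z$. The space $GSBD^p(\Omega)$ is defined by the further conditions $e(u)\in L^p$ and $\hn(J_u)<+\infty$. We use the following known facts.
\begin{itemize}
\item[(F1)] \cite[Theorem~3.5]{DM} Let $u\in L^0(\Omega;\R^d)$, $\xi\in\Sd$, and let $\lambda$ be a bounded positive Radon measure on $\Omega$. Then $\hmu^\xi_u$ is defined and $\hmu^\xi_u\le\lambda$ if and only if $|D_\xi(\tau(\xi\cdot u))|\le\lambda$ for all $\tau\in C^1(\R)$ with $|\tau|\le\frac12$ and $0\le\tau'\le1$.
\item[(F2)] \cite[Theorems~6.2, 8.1, 9.1]{DM} Let $u\in GBD(\Omega)$. Its jump set $J_u$ is countably $(\hn,d-1)$-rectifiable, with normal $\nu_u$, and $u$ has an approximate symmetric gradient $e(u)\in L^1(\Omega;\Ms)$. Let $J^\xi_u:=\{x\in J_u:[u](x)\cdot\xi\ne0\}$. For every $\xi$ and a.e.\ $z$, the slice $\uxz$ has jump set $(J^\xi_u)\xz$, jumps of size $|[u]\cdot\xi|$, and approximate derivative $e(u)\xi\cdot\xi$. In particular, by the area formula,
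\begin{equation}\label{eq:jump}
\hmu^\xi_u\mres J_u=\theta([u]\cdot\xi)\,|\nu_u\cdot\xi|\,\hn\mres J_u .
\end{equation}
\item[(F3)] \cite[Proposition~3.2, Theorem~7.4]{ACDM} If $v\in BD_\loc(U)$, then $v$ is approximately differentiable a.e., and $|Ev\,\xi\cdot\xi|(B)=\int_{\xi^\perp}|Dv\xz|(B\xz)\,d\hn(z)$ for all $\xi\in\Sd$ and $B\subset U$ Borel.
\item[(F4)] If $U$ is open and connected and $\sup_n|Ew_n|(U)<+\infty$, there are rigid motions $b_n$ such that $(w_n-b_n)_n$ is precompact in $L^1_\loc(U;\R^d)$. This is the Korn--Poincar\'e inequality and the compact embedding of $BD$ in $L^1$ \cite[Chapter~II]{Tem}, applied on connected Lipschitz sets exhausting $U$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $V\subset\Sd$ be finite and determining, and let $u\in L^0(\Omega;\R^d)$ satisfy $\Lambda^V_u<+\infty$.
\begin{enumerate}
\item[(i)] The function $u$ belongs to $GBD(\Omega)$, and for all $\eta\in\Sd$ and $B\subset\Omega$ Borel
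\begin{equation}\label{eq:main}
\hmu^\eta_u(B)\le2K_V\sum_{\xi\in V}\hmu^\xi_u(B).
\end{equation}
\item[(ii)] For every $\e>0$ there are $u^\e\in BD_\loc(\Omega_\e)$ and a set $\omega^\e$, union of at most countably many closed balls of radii $R_i\le6\e$, such that
\begin{equation}\label{eq:lusin}
u^\e=u\ \text{ a.e.\ in }\Omega_\e\setminus\omega^\e,\qquad
|Eu^\e|(\Omega_\e\setminus\omega^\e)+\sum_iR_i^{d-1}\le C\Lambda^V_u .
\end{equation}
In particular $\hn(\partial^*\omega^\e)\le C\Lambda^V_u$ and $|\omega^\e|\le C\e\Lambda^V_u$. If $C\Lambda^V_u\le\e^{d-1}$, then also $|Eu^\e|(\Omega_\e)\le C\Lambda^V_u$.
\end{enumerate}
\end{theorem}

\begin{remark}
By~\eqref{eq:main}, the quantities assumed finite in~\cite[Theorem~1]{CC} are bounded by $C\Lambda^V_u$. So the piecewise polynomial approximation built there is available for any finite determining $V$. Likewise, a sequence with $\sup_kK_{V_k}\Lambda^{V_k}_{u_k}<+\infty$ is bounded in $GBD$, as required in the compactness theorem~\cite[Theorem~1.1]{CCcomp}.
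\end{remark}

\begin{remark}
The maps $u(x)=Ax$ show that, for every $V$, the best constant in~\eqref{eq:main} is at least $K_V$. Moreover, no factor smaller than $2$ works for all $V$. Let $\Omega=(-\frac12,\frac12)^2$ and $V=\{e_1,e_2,\zeta\}$, with $\zeta=(\cos\alpha,\sin\alpha)$ and $\alpha>0$ small. From
$A_{12}\sin2\alpha=A\zeta\cdot\zeta-A_{11}\cos^2\alpha-A_{22}\sin^2\alpha$
we get $K_V\le1+1/\sin2\alpha$. For $u=Me_1\chi_{\{x_2>0\}}$, $M>1$, and $\eta\in\mathbb S^1$ with $\eta_1=1/M$, we have $\Lambda^V_u\le\sin\alpha$ and $\Lambda^\eta_u=\sqrt{1-M^{-2}}$. So the best constant is at least $1/\sin\alpha\ge(2-o(1))K_V$ as $\alpha\to0$.
\end{remark}

The two parts of the theorem have the following consequences.

\begin{corollary}\label{cor:char}
For an arbitrary set $V\subset\Sd$, the identity
\[
GBD(\Omega)=\{u\in L^0(\Omega;\R^d):\Lambda^\xi_u<+\infty\text{ for all }\xi\in V\}
\]
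holds if and only if $V$ is determining. In particular, for any $u\in L^0(\Omega;\R^d)$ the set $\{\xi:\Lambda^\xi_u<+\infty\}$ is either the whole sphere or a subset of a quadric cone.
\end{corollary}

\begin{corollary}\label{cor:diff}
Every $u\in GBD(\Omega)$ is approximately differentiable a.e.\ in $\Omega$.
\end{corollary}

We turn to special functions.

\begin{prop}\label{prop:special}
Let $V\subset\Sd$ be finite and determining, and let $p>1$. Let $u\in L^0(\Omega;\R^d)$ satisfy $\uxz\in SBV_\loc(\Omega\xz)$ for all $\xi\in V$ and a.e.\ $z\in\xi^\perp$. Then $u\in GSBD(\Omega)$ if and only if $\Lambda^V_u<+\infty$, and $u\in GSBD^p(\Omega)$ if and only if
\begin{equation}\label{eq:p}
\sum_{\xi\in V}\int_{\xi^\perp}\Big(\int_{\Omega\xz}|(\uxz)'|^p\,ds+\#J_{\uxz}\Big)\,d\hn(z)<+\infty .
\end{equation}
Both equivalences fail whenever $V$ is not determining.
\end{prop}

The last statement is not needed for the others. It shows that, for generic directions, an increment in a new direction cannot be bounded by finitely many of the given increments for arbitrary nodal values. Hence the discrete estimate of~\cite[Appendix~A]{CC} has no analogue for these directions.

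\begin{prop}\label{prop:nogo}
Let $d\ge3$ and $N=d(d+1)/2$. Assume that the $Nd$ coordinates of $\xi_1,\dots,\xi_N\in\R^d$ are algebraically independent over $\mathbb Q$, as is the case for a.e.\ choice. Then the directions of these vectors are determining. However, for every $\eta\ne0$ parallel to none of them there is a (nonmeasurable) map $u\colon\R^d\to\R^d$ with
\[
\Delta_{t\xi_i}(\xi_i\cdot u)\equiv0\quad(i=1,\dots,N),\qquad\Delta_{t\eta}(\eta\cdot u)\equiv t\qquad\text{for all }t\in\R .
\]
\end{prop}

The proofs come in the same order as the statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda:=\sum_{\xi\in V}\hmu^\xi_u$, extended by zero outside $\Omega$, and $\Lambda:=\Lambda^V_u=\lambda(\R^d)$. By Proposition~\ref{prop:korn} in Appendix~\ref{sec:korn} there is $\kappa=\kappa(V)\ge1$ such that, for every open ball $D$ of radius $r$ with $\kappa D\subset\Omega$, some rigid motion $a_D$ satisfies
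\begin{equation}\label{eq:korn}
\int_D\theta(u-a_D)\,dx\le Cr\,\lambda(\kappa D).
\end{equation}

\emph{Step 1: $u\in GBD(\Omega)$.}
Fix $\eta\in\Sd$, open sets $G\subset\subset G'\subset\Omega$, and $t>0$ with $2\kappa t<\operatorname{dist}(G,\partial G')$. Let $Y$ be a maximal $t$-separated subset of $G$. The balls $B_t(y)$, $y\in Y$, cover $G$, and the balls $B_{2\kappa t}(y)\subset G'$ overlap at most $C$ times. Every rigid motion $a$ satisfies $\Delta_{t\eta}(\eta\cdot a)=0$. Hence
\[
\int_G\theta\big(\Delta_{t\eta}(\eta\cdot u)\big)\,dx\le2\sum_{y\in Y}\int_{B_{2t}(y)}\theta(u-a_{B_{2t}(y)})\,dx\le Ct\,\lambda(G').
\]
If $\tau$ is as in (F1), then $|\tau(s)-\tau(s')|\le\theta(s-s')$. Dividing by $t$ and letting $t\to0$, we find $|D_\eta(\tau(\eta\cdot u))|(G)\le C\lambda(G')$. We let $G$ increase to $G'$ and use outer regularity to get $|D_\eta(\tau(\eta\cdot u))|\le C\lambda$. By (F1), $\hmu^\eta_u\le C\lambda$ for every $\eta$, so $u\in GBD(\Omega)$.

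\smallskip
\emph{Step 2: the set $\omega^\e$.}
Fix $\e>0$, and let $\delta=\delta(V)>0$ be chosen in Step~3. Call a ball $B_r(x)\subset\R^d$ \emph{bad} if $r\le\e$ and $\lambda(B_r(x))>\delta r^{d-1}$. By Vitali's lemma there are at most countably many disjoint bad balls $B_{r_i}(x_i)$ such that each bad ball lies in some $B_{5r_i}(x_i)$. Then $\sum_ir_i^{d-1}\le\Lambda/\delta$. We set
\[
R_i:=6r_i,\qquad\omega^\e:=\bigcup_i\overline{B}_{R_i}(x_i),\qquad\rho(x):=\sup_i\,(R_i-|x-x_i|)^+,
\]
with $\rho:=0$ if there is no bad ball. The function $\rho$ is $1$-Lipschitz and vanishes outside $\omega^\e$. If $B_r(x)$ is bad, then $|x-x_i|+r\le5r_i$ for some $i$, so that $r<\rho(x)$. Therefore
\begin{equation}\label{eq:good}
\lambda(B_r(x))\le\delta r^{d-1}\qquad\text{whenever }\rho(x)\le r\le\e .
\end{equation}
Let $U:=\{x\in\Omega_\e:\rho(x)<\e\}$ and $Z:=\Omega_\e\setminus\omega^\e$. The set $U$ is open and contains $Z$.

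\smallskip
\emph{Step 3: gluing the rigid motions.}
For $n\ge1$ let $\rho_n:=\rho\vee(\e/n)$. Applying Vitali's lemma to the balls with center $y\in U$ and radius $\rho_n(y)/(40\kappa)$, we obtain finitely many balls
\[
D_j:=B_{s_j}(y_j),\qquad y_j\in U,\qquad s_j:=\frac{\rho_n(y_j)}{2\kappa},
\]
such that the $\frac1{20}D_j$ are disjoint and the $\frac14D_j$ cover $U$. Since $\rho(y_j)\le\rho_n(y_j)\le\e$, we have $\kappa D_j\subset\Omega$ and, by~\eqref{eq:good},
\begin{equation}\label{eq:mj}
m_j:=s_j^{1-d}\lambda(\kappa D_j)\le(2\kappa)^{d-1}\delta .
\end{equation}
As $\rho_n$ is $1$-Lipschitz, $\frac12\rho_n(y_j)\le\rho_n\le\frac32\rho_n(y_j)$ on $\kappa D_j$. So $\frac13\le s_k/s_j\le3$ whenever $\kappa D_k$ meets $\kappa D_j$. For each $j$ there are at most $C$ such indices $k$, because the balls $\frac1{20}D_k$ are disjoint. We can thus take a smooth partition of unity $(\varphi_j)_j$ on $U$ with $\varphi_j=0$ outside $\frac12D_j$ and $|\nabla\varphi_j|\le C/s_j$. We define
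\[
w_n:=\sum_j\varphi_ja_j\quad\text{in }U,\qquad a_j:=a_{D_j}.
\]

Write $k\sim j$ if $\frac12D_j$ and $\frac12D_k$ have a common point $x$. In this case $D:=B_{s_j/6}(x)\subset D_j\cap D_k$, and~\eqref{eq:korn} gives $\fint_D\theta(a_j-a_k)\le C(m_j+m_k)$. Since $a_j-a_k$ is affine and $D_j\subset12D$, Lemma~\ref{lem:poly} yields
\[
\theta\big(\|a_j-a_k\|_{L^\infty(D_j)}\big)\le C_0(m_j+m_k),
\]
where $C_0=C_0(V)$ does not depend on $\delta$. We fix $\delta$ so that $2C_0(2\kappa)^{d-1}\delta<1$. By~\eqref{eq:mj} the right-hand side is then less than $1$, and $\theta$ can be removed from the left-hand side.

On $U\cap\frac12D_j$ we have $e(w_n)=\sum_{k\sim j}(a_k-a_j)\odot\nabla\varphi_k$, where $\odot$ is the symmetrized tensor product. It follows that
\begin{equation}\label{eq:ewn}
\int_U|e(w_n)|\,dx\le C\sum_j\sum_{k\sim j}s_j^{d-1}(m_j+m_k)\le C\sum_j\lambda(\kappa D_j)\le C\Lambda .
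\end{equation}
If $D_j$ meets $Z$, where $\rho_n=\e/n$, then $s_j\le\e/n$. Since $\theta(u-w_n)\le\sum_j\chi_{D_j}\theta(u-a_j)$, we also get from~\eqref{eq:korn}
\begin{equation}\label{eq:wnu}
\int_Z\theta(u-w_n)\,dx\le C\,\frac\e n\,\Lambda .
\end{equation}

\smallskip
\emph{Step 4: proof of \textup{(ii)}.}
Let $U'$ be a connected component of $U$ with $|U'\cap Z|>0$. By~\eqref{eq:ewn} and (F4), along a subsequence $w_n-b_n$ converges in $L^1_\loc(U';\R^d)$ for suitable rigid motions $b_n$. By~\eqref{eq:wnu}, the $b_n$ converge in measure on a set of positive measure. Being affine, they converge locally uniformly. So $w_n$ itself converges in $L^1_\loc(U';\R^d)$ along this subsequence.

We take a diagonal subsequence for all such components and call $w$ the limit. On the other components we set $w:=0$. Then $w\in BD_\loc(U)$, $|Ew|(U)\le C\Lambda$ by lower semicontinuity, and $w=u$ a.e.\ in $Z$. Define
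\[
u^\e:=\big(1\wedge(2-3\rho/\e)^+\big)\,w\quad\text{in }U,\qquad u^\e:=0\quad\text{in }\Omega_\e\setminus U .
\]
The cut-off is Lipschitz and vanishes on $\{\rho>2\e/3\}$, so $u^\e\in BD_\loc(\Omega_\e)$. Moreover $u^\e=w$ on the open set $\Omega_\e\cap\{\rho<\e/3\}\supset Z$, which gives~\eqref{eq:lusin}. If $\Lambda\le\delta(\e/20)^{d-1}$, then $r_i\le\e/20$ for all $i$. In this case $\rho<\e/3$ everywhere, and $u^\e=w$ in all of $\Omega_\e$.

\smallskip
\emph{Step 5: proof of \eqref{eq:main}.}
We first consider subsets of $J_u$. For $\beta,\nu\in\Sd$ we have $\|\beta\odot\nu\|=\frac12(1+|\beta\cdot\nu|)$, so~\eqref{eq:KV} gives
\begin{equation}\label{eq:rankone}
1\le2K_V\sum_{\xi\in V}|\beta\cdot\xi|\,|\nu\cdot\xi| .
\end{equation}
Take $\beta=[u]/|[u]|$ and $\nu=\nu_u$. Since $|\beta\cdot\xi|\,\theta([u])\le\theta([u]\cdot\xi)$, we obtain
\[
\theta([u]\cdot\eta)\,|\nu_u\cdot\eta|\le\theta([u])\le2K_V\sum_{\xi\in V}\theta([u]\cdot\xi)\,|\nu_u\cdot\xi| .
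\]
By~\eqref{eq:jump}, this proves~\eqref{eq:main} for $B\subset J_u$.

Outside $J_u$ one could use the matrix-valued measure of~\cite{DMD}, but (ii) gives a direct argument. Let $\xi\in\Sd$ be arbitrary. Since $\sum_iR_i^{d-1}<+\infty$, a.e.\ line parallel to $\xi$ meets only finitely many of the closed balls which form $\omega^\e$. Hence, for a.e.\ $z$, the set $(\Omega_\e\setminus\omega^\e)\xz$ is open. The slices of $u$ and $u^\e$ agree a.e.\ on this set, so their derivatives agree on it. By (F2) and (F3),
\[
\hmu^\xi_u(B)=|Eu^\e\xi\cdot\xi|(B)\qquad\text{for all Borel sets }B\subset\Omega_\e\setminus(\omega^\e\cup J_u).
\]
Applying~\eqref{eq:KV} to the density of $Eu^\e$ with respect to $|Eu^\e|$, we get~\eqref{eq:main} for these sets, even with the constant $K_V$.

The sets $\Omega_{1/n}\setminus\omega^{1/n}$, $n\ge1$, cover $\Omega\setminus\Theta$, where $\Theta:=\bigcup_k\bigcap_{n\ge k}\omega^{1/n}$. The bounds on the radii in (ii) give $\hn(\Theta)\le C\Lambda$. So a.e.\ line parallel to $\eta$ meets $\Theta$ in a finite set, and $\hmu^\eta_u((\Omega\cap\Theta)\setminus J_u)=0$ by (F2). Now~\eqref{eq:main} follows by countable additivity.
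\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
A determining set has a finite determining subset, to which Theorem~\ref{thm:main} applies.

If $V$ is not determining, take $\eta\in\Sd$ with $\eta\otimes\eta\notin\operatorname{span}\{\xi\otimes\xi:\xi\in V\}$. There is $S\in\Ms$ with $S\eta\cdot\eta=1$ and $S\xi\cdot\xi=0$ for all $\xi\in V$. Choose disjoint balls $D_k\subset\subset\Omega$, $k\ge1$, whose radii satisfy $\sum_kr_k^{d-1}<+\infty$, and set
\begin{equation}\label{eq:example}
u(x):=\sum_{k\ge1}\frac{\chi_{D_k}(x)}{|D_k|}\,Sx .
\end{equation}
In any direction, a.e.\ line meets finitely many of the balls. For $\xi\in V$ the corresponding slices are piecewise constant, and
\[
\Lambda^\xi_u\le\int_{\xi^\perp}\#J_{\uxz}\,d\hn(z)\le C\sum_kr_k^{d-1}<+\infty .
\]
In the direction $\eta$ the slices have slope $1/|D_k|$ in $D_k$. So $\hmu^\eta_u(D_k)=1$ for all $k$, whence $\Lambda^\eta_u=+\infty$ and $u\notin GBD(\Omega)$.
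\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
We apply Theorem~\ref{thm:main}(ii) with any finite determining set. By (F3), $u^\e$ is approximately differentiable at a.e.\ density point of $\Omega_\e\setminus\omega^\e$, and at these points so is $u$. It remains to observe that $|\Omega\setminus\Omega_\e|+|\omega^\e|\to0$ as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
The conditions are necessary, by the definitions and (F2). Assume that $\Lambda^V_u<+\infty$, so that $u\in GBD(\Omega)$. By (F2), for $\xi\in V$ we have $\hmu^\xi_u\mres(\Omega\setminus J_u)=|e(u)\xi\cdot\xi|\,\mathcal L^d$. Given $\eta\in\Sd$, it follows from~\eqref{eq:main} that $\hmu^\eta_u\mres(\Omega\setminus J_u)\le g\,\mathcal L^d$ for some $g\in L^1(\Omega)$. We test this on the sets $\Omega\cap(F+I\eta)$, with $F\subset\eta^\perp$ Borel and $I$ an interval with rational endpoints. We find that, for a.e.\ $z\in\eta^\perp$,
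\[
|Du^\eta_z|\mres(\Omega\setminus J_u)^\eta_z\le g(z+\cdot\,\eta)\,\mathcal L^1 .
\]
For a.e.\ $z$ the set $(J_u)^\eta_z$ is at most countable, so $Du^\eta_z$ has no Cantor part. Thus $u\in GSBD(\Omega)$.

Now assume~\eqref{eq:p}. As $\Omega$ is bounded, $\Lambda^V_u<+\infty$, and so $u\in GSBD(\Omega)$. By (F2), $e(u)\xi\cdot\xi\in L^p(\Omega)$ for $\xi\in V$, hence $e(u)\in L^p(\Omega;\Ms)$ by~\eqref{eq:KV}. From~\eqref{eq:rankone}, (F2) and the area formula we get
\[
\hn(J_u)\le2K_V\sum_{\xi\in V}\int_{J^\xi_u}|\nu_u\cdot\xi|\,d\hn=2K_V\sum_{\xi\in V}\int_{\xi^\perp}\#J_{\uxz}\,d\hn(z)<+\infty .
\]
If $V$ is not determining, the function~\eqref{eq:example} is a counterexample to both equivalences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
The determinant of $(\xi_i\otimes\xi_i)_{i=1}^N$ in the standard basis of $\Ms$ is a nonzero polynomial with rational coefficients in the coordinates of the $\xi_i$. So these matrices form a basis. Write $\eta\otimes\eta=\sum_ic_i\,\xi_i\otimes\xi_i$ and pick $j$ with $c_j\ne0$. Since $d\ge3$ and $\xi_j$ is not parallel to $\eta$, there is a skew-symmetric matrix $A$ with $A\eta=0$ and $A\xi_j\ne0$.

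A derivation of $\R$ is an additive map $\mathsf D\colon\R\to\R$ with $\mathsf D(st)=s\,\mathsf Dt+t\,\mathsf Ds$. Its values on algebraically independent numbers can be prescribed freely \cite[Chapter~VIII, \S5]{Lang}. We let $\mathsf D$ act on vectors componentwise, and choose it so that $\mathsf D\xi_j=A^T\xi_j$ and $\mathsf D\xi_i=0$ for $i\ne j$. Let $S\in\Ms$ satisfy $S\xi_j\cdot\xi_j=|A\xi_j|^2$ and $S\xi_i\cdot\xi_i=0$ for $i\ne j$. The map $v(x):=Sx-A\,\mathsf Dx$ is additive. Since $A\zeta\cdot\zeta=0$ for all $\zeta\in\R^d$, we have
\[
\Delta_{t\zeta}(\zeta\cdot v)\equiv\zeta\cdot v(t\zeta)=t\,\big(S\zeta\cdot\zeta-A^T\zeta\cdot\mathsf D\zeta\big).
\]
This vanishes for $\zeta=\xi_1,\dots,\xi_N$, and equals $tc_j|A\xi_j|^2$ for $\zeta=\eta$. We take $u:=v/(c_j|A\xi_j|^2)$.
\end{proof}

\appendix
\section{A Korn--Poincar\'e inequality along finitely many directions}\label{sec:korn}

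In this appendix $V\subset\Sd$ is finite and determining. The union of two hyperplanes through the origin is a quadric cone, so it does not contain $V$. Equivalently,
\begin{equation}\label{eq:two}
V\setminus W\text{ spans }\R^d\text{ for every proper linear subspace }W\subset\R^d .
\end{equation}

\begin{lemma}\label{lem:alg}
Let $h_1,\dots,h_d\in\R^d$ have length at most $L$. For $j=1,\dots,d^{d+1}$ there are $\xi_j\in V$, $b_j,y_j\in\R^d$ and $t_j\in\R$, with $|b_j|\le C$ and $|y_j|+|t_j|\le CL$, such that for every $u\colon\R^d\to\R^d$
\[
\Delta_{h_1}\cdots\Delta_{h_d}u=\sum_j\big(T_{y_j}\Delta_{t_j\xi_j}(\xi_j\cdot u)\big)\,b_j .
\]
\end{lemma}

\begin{proof}
All the operators involved commute. We claim that, for $0\le k\le d$, the product $\Delta_{h_1}\cdots\Delta_{h_k}$ is a sum of $d^k$ operators of the form
\begin{equation}\label{eq:term}
T_y\,\Delta_{t_1\zeta_1}\cdots\Delta_{t_k\zeta_k},\qquad\zeta_1,\dots,\zeta_k\in V\text{ linearly independent},\quad|y|,|t_i|\le CL .
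\end{equation}
This is trivial for $k=0$. Assume it for some $k<d$, and consider one term~\eqref{eq:term}. By~\eqref{eq:two}, the set $V\setminus\operatorname{span}\{\zeta_1,\dots,\zeta_k\}$ contains a basis $\gamma_1,\dots,\gamma_d$ of $\R^d$. Write $h_{k+1}=\sum_ls_l\gamma_l$. We have $|s_l|\le CL$, since $V$ contains finitely many bases, and
\[
\Delta_{h_{k+1}}=\sum_{l=1}^dT_{s_1\gamma_1+\dots+s_{l-1}\gamma_{l-1}}\,\Delta_{s_l\gamma_l}.
\]
Multiplying the chosen term by this sum gives $d$ terms of the form~\eqref{eq:term} with $k+1$ differences. This proves the claim.

For $k=d$, the vectors $\zeta_1,\dots,\zeta_d$ of each term form a basis. If $(\zeta_i^*)_i$ is the dual basis, then $u=\sum_i(\zeta_i\cdot u)\zeta_i^*$, so that
\[
T_y\,\Delta_{t_1\zeta_1}\cdots\Delta_{t_d\zeta_d}u=\sum_{i=1}^d\Big(T_y\prod_{l\ne i}\Delta_{t_l\zeta_l}\Big)\Delta_{t_i\zeta_i}(\zeta_i\cdot u)\,\zeta_i^* .
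\]
Each product over $l\ne i$ is a signed sum of $2^{d-1}$ translations by vectors of length at most $CL$. Expanding it turns each of these $d^{d+1}$ terms into $2^{d-1}$ terms of the required form. Thus the index $j$ of the statement is to be read as running over $d^{d+1}$ groups of $2^{d-1}$ terms, that is, over $2^{d-1}d^{d+1}$ terms in all.
\end{proof}

\begin{lemma}\label{lem:poly}
If $D$ is a ball and $q$ is a polynomial of degree at most $d$, with values in $\R$ or $\R^d$, then
$\theta(\|q\|_{L^\infty(D)})\le C\fint_D\theta(q)\,dx$.
\end{lemma}

\begin{proof}
We may take $D=B_1$. Let $M:=\|q\|_{L^\infty(B_1)}$. By equivalence of norms, $|\nabla q|\le CM$ in $B_1$. So $|q|\ge M/2$ on a subset of $B_1$ of measure at least $1/C$, around a maximum point of $|q|$. On this set $\theta(q)\ge\theta(M)/2$.
\end{proof}

\begin{prop}\label{prop:korn}
There is $\kappa=\kappa(V)\ge1$ with the following property. Let $u\in L^0(\Omega;\R^d)$ with $\Lambda^V_u<+\infty$, and let $B_{\kappa r}(x_0)\subset\Omega$. Then there is a rigid motion $a$ such that
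\[
\int_{B_r(x_0)}\theta(u-a)\,dx\le Cr\sum_{\xi\in V}\hmu^\xi_u(B_{\kappa r}(x_0)).
\]
\end{prop}

\begin{proof}
Replacing $u$ by $u(x_0+r\,\cdot)$, we reduce to $x_0=0$ and $r=1$. We extend $u$ by zero outside $\Omega$, and set $m:=\sum_{\xi\in V}\hmu^\xi_u(B_\kappa)$ and $Q_s:=[-s,s]^d$.

We start from the one-dimensional estimate used in~\cite{CC}. Let $\xi\in V$ and $t\in\R$, and let $F$ be a Borel set such that the segment $[x,x+t\xi]$ lies in $B_\kappa$ for all $x\in F$. Then
\begin{equation}\label{eq:1d}
\int_F\theta\big(\Delta_{t\xi}(\xi\cdot u)\big)\,dx\le|t|\,m .
\end{equation}
Indeed, let $\mu\xz$ be the measure on $\Omega\xz$ which is integrated in~\eqref{eq:mu}, and let $I_s$ be the interval with endpoints $s$ and $s+t$. For a.e.\ $z$ and a.e.\ $s\in F\xz$ we have $\theta(\uxz(s+t)-\uxz(s))\le\mu\xz(I_s)$, because either $\mu\xz(I_s)\ge1$ or $\mu\xz=|D\uxz|$ on $I_s$. Integration in $s$ and $z$ gives~\eqref{eq:1d}.

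Let $R:=2\cdot4^d$. By Lemma~\ref{lem:alg} and by~\eqref{eq:1d} with $F=Q_R+y_j$, if $\kappa$ is large enough in terms of $V$, then
\[
\int_{Q_R}\theta(\Delta_{h_1}\cdots\Delta_{h_d}u)\,dx\le Cm\qquad\text{for all }h_1,\dots,h_d\in Q_R .
\]
Proposition~\ref{prop:whitney}, applied to each component of $u$, gives a polynomial $P\colon\R^d\to\R^d$ of degree less than $d$ with
\begin{equation}\label{eq:uP}
\int_{Q_2}\theta(u-P)\,dx\le Cm .
\end{equation}
For $\xi\in V$ let $q_\xi:=\Delta_\xi(\xi\cdot P)$. By~\eqref{eq:1d} and~\eqref{eq:uP} we have $\int_{B_1}\theta(q_\xi)\le Cm$. Lemma~\ref{lem:poly} then gives $\theta(\|q_\xi\|_{L^\infty(B_1)})\le C_1m$, with $C_1=C_1(V)$. If $C_1m\ge1$ the statement holds with $a=0$, since $\theta\le1$. Otherwise $\|q_\xi\|_{L^\infty(B_1)}\le C_1m$ for all $\xi\in V$.

Consider the linear map $P\mapsto(q_\xi)_{\xi\in V}$ on the polynomials of degree less than $d$. If $P$ is in its kernel and $\xi\in V$, then $s\mapsto\xi\cdot P(x+s\xi)$ is a periodic polynomial, hence constant. So $e(P)\xi\cdot\xi=0$ for all $\xi\in V$. By~\eqref{eq:span}, $e(P)=0$ and $P$ is a rigid motion. In finite dimension, the distance from the kernel of a linear map is controlled by the norm of the image. For the polynomial in~\eqref{eq:uP} we therefore find a rigid motion $a$ with $\|P-a\|_{L^\infty(B_1)}\le Cm$, and the statement follows.
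\end{proof}

\begin{remark}
Suppose that a finite set $V$ satisfies only~\eqref{eq:two}. The same proof gives Proposition~\ref{prop:korn} with a polynomial $a$ such that $e(a)\xi\cdot\xi=0$ for all $\xi\in V$. Then $\Delta_{t\eta}(\eta\cdot a)=0$ whenever $\eta\otimes\eta\in\operatorname{span}\{\xi\otimes\xi:\xi\in V\}$. For these $\eta$, Step~1 of the proof of Theorem~\ref{thm:main} yields $\hmu^\eta_u\le C\sum_{\xi\in V}\hmu^\xi_u$. By~\eqref{eq:example}, no other direction is controlled. We do not know whether this description of the controlled directions remains true without~\eqref{eq:two}.
\end{remark}

\section{Polynomial approximation in measure}\label{sec:whitney}

Here $Q_r=[-r,r]^d$, $(e_i)_{i=1}^d$ is the canonical basis, and constants depend only on $d$. The first lemma is a well-known local form of Hyers' stability theorem~\cite{Hy}. We include its short proof.

\begin{lemma}\label{lem:hyers}
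Let $\phi\colon Q_1\to\R$ be bounded, and assume that $|\phi(h+h')-\phi(h)-\phi(h')|\le\sigma$ whenever $h,h',h+h'\in Q_1$. Then $|\phi(h)-\sum_i(h\cdot e_i)\phi(e_i)|\le5d\sigma$ for all $h\in Q_1$.
\end{lemma}

\begin{proof}
Subtracting a linear function, we may assume $\phi(e_i)=0$ for all $i$. Fix $i$, and let $\psi(t):=\phi(te_i)$ and $S:=\sup_{[0,1]}|\psi|<+\infty$. For $t\in[0,\frac12]$ we have $2|\psi(t)|\le|\psi(2t)|+\sigma\le S+\sigma$. For $t\in[\frac12,1]$ we have $|\psi(t)|\le|\psi(1-t)|+\sigma$. Hence $S\le\frac12(S+\sigma)+\sigma$, that is, $S\le3\sigma$. For $t\in[-1,0]$ we get $|\psi(t)|\le|\psi(t+1)|+\sigma\le4\sigma$. Adding the coordinates of $h$ one at a time, we conclude that $|\phi(h)|\le4d\sigma+(d-1)\sigma$.
\end{proof}

For $H=(h_1,\dots,h_k)$ we write $\Delta_H:=\Delta_{h_1}\cdots\Delta_{h_k}$, which is the identity if $k=0$. For $f\in L^0(\R^d;\R)$ we set
\[
M_k(f,r):=\sup_{H\in(Q_r)^k}\fint_{Q_r}\theta(\Delta_Hf)\,dx .
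\]

\begin{prop}\label{prop:whitney}
For every $f\in L^0(\R^d;\R)$ and $r>0$ there is a polynomial $P$ of degree less than $d$ such that
\[
\fint_{Q_r}\theta(f-P)\,dx\le C\,M_d(f,4^dr).
\]
\end{prop}

\begin{proof}
We show that for all $f$, $r$ and $0\le k<d$ there is a polynomial $P$ of degree at most $k$ with
\begin{equation}\label{eq:step}
M_k(f-P,r)\le C\,M_{k+1}(f,4r).
\end{equation}
The statement follows by applying this for $k=d-1,\dots,0$ to the successive remainders, with $4^kr$ in place of $r$. To prove~\eqref{eq:step} we rescale to $r=1$, and we let $\sigma:=M_{k+1}(f,4)$.

For $H\in(Q_1)^k$ let $c(H)$ be the smallest median of $g:=\Delta_Hf$ on $Q_2$. For each $x$, the inequality $|g(x)-c(H)|\le|g(x)-g(y)|$ holds for all $y$ in a subset of $Q_2$ of measure at least $|Q_2|/2$. Hence
\begin{equation}\label{eq:median}
\int_{Q_2}\theta(\Delta_Hf-c(H))\,dx\le\frac2{|Q_2|}\int_{Q_4}\int_{Q_2}\theta(\Delta_hg)\,dx\,dh\le C\sigma .
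\end{equation}
For $k=0$ this proves~\eqref{eq:step}. From now on $k\ge1$.

The function $c$ is symmetric in $h_1,\dots,h_k$. It is also bounded. Indeed, since $f$ is measurable and finite, there is $\ell$ with $|\{|f|>\ell\}\cap Q_{k+2}|<2^{-k-1}|Q_2|$. For every $H\in(Q_1)^k$ we then have $|\Delta_Hf|\le2^k\ell$ on more than half of $Q_2$, so that $|c(H)|\le2^k\ell$. The value of $\ell$ will not enter the estimates.

Let $h,h',h+h'\in Q_1$ and $H'\in(Q_1)^{k-1}$. For $x\in Q_1$ we have $x+h'\in Q_2$ and
\[
\Delta_{h+h'}\Delta_{H'}f(x)=\Delta_h\Delta_{H'}f(x+h')+\Delta_{h'}\Delta_{H'}f(x).
\]
We compare each of the three terms with its median and average over $x\in Q_1$. By~\eqref{eq:median},
\[
\theta\big(c(h+h',H')-c(h,H')-c(h',H')\big)\le C_2\sigma ,
\]
with $C_2=C_2(d)$. If $C_2\sigma\ge1$, then~\eqref{eq:step} holds with $P=0$, because $M_k\le1$. Otherwise $\theta$ can be replaced by the absolute value, and Lemma~\ref{lem:hyers} applies to $c$ in each of its $k$ variables. Let $\Phi$ be the $k$-linear form which agrees with $c$ on all the tuples $(e_{i_1},\dots,e_{i_k})$. Using the lemma in one variable after the other, we get
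\[
|c(H)-\Phi(H)|\le C\sigma\qquad\text{for all }H\in(Q_1)^k .
\]
The form $\Phi$ is symmetric, so the polynomial $P(x):=\Phi(x,\dots,x)/k!$ satisfies $\Delta_HP\equiv\Phi(H)$. Together with~\eqref{eq:median}, this gives~\eqref{eq:step}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDM} L.~Ambrosio, A.~Coscia, G.~Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Rational Mech. Anal. 139 (1997), 201--238.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022), 1179--1216.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, \emph{Korn--Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. 65 (2016), 1373--1399.

\bibitem{CCI} A.~Chambolle, S.~Conti, F.~Iurlano, \emph{Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy}, J. Math. Pures Appl. 128 (2019), 119--139.

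\bibitem{CCcomp} A.~Chambolle, V.~Crismale, \emph{A general compactness theorem in $G(S)BD$}, Indiana Univ. Math. J. (2025), arXiv:2210.04355.

\bibitem{CC} A.~Chambolle, V.~Crismale, \emph{A characterization of generalized functions of bounded deformation}, J. Funct. Anal. (2026), arXiv:2502.10861.

\bibitem{DP} F.~Dai, A.~Prymak, \emph{On directional Whitney inequality}, arXiv:2010.08374.

\bibitem{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

\bibitem{DMD} G.~Dal Maso, D.~Donati, \emph{A matrix-valued measure associated to the derivatives of a function of generalised bounded deformation}, arXiv:2506.19978.

\bibitem{FM} G.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{Fri} M.~Friedrich, \emph{A piecewise Korn inequality in $SBD$ and applications to embedding and density results}, SIAM J. Math. Anal. 50 (2018), 3842--3918.

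\bibitem{Hy} D.~H.~Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. 27 (1941), 222--224.

\bibitem{Lang} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Smith} K.~T.~Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970), 53--77.

\bibitem{Tem} R.~Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, 1985.

\bibitem{Whi} H.~Whitney, \emph{On functions with bounded $n$th differences}, J. Math. Pures Appl. 36 (1957), 67--95.

\end{thebibliography}
\end{document}
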